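\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oT}{\overline{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Magnetohydrodynamic equations]{A Beale--Kato--Majda criterion for the compressible magnetohydrodynamic equations with vacuum and infinite conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the breakdown of classical and strong solutions of the 3-D viscous compressible isentropic MHD equations without magnetic diffusion. Vacuum and all physical viscosities are allowed. Zhu proved that, in a bounded domain, the deformation tensor must leave $L^1_tL^\infty_x$ at a finite blow-up time. We prove that its trace-free part, extended by zero, must already leave the larger space $L^1_t\dot B^0_{\infty,\infty}$. The same holds for the pair $(\dv u,\rot u)$. Moreover, the velocity cannot keep any Osgood modulus of continuity with a time-integrable constant. Nothing is assumed about the size of the density or of the magnetic field, and the estimates also hold in $\R^3$. The main step is an interior H\"older estimate for the magnetic field and the pressure which is singly exponential in $\int|\nabla u|_\infty\dd t$. It is obtained by integrating a local energy inequality along a magnetic field line carried by the fluid.
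\end{abstract}

\keywords{MHD, classical solutions, strong solutions, vacuum, blow-up criterion, Osgood condition.}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded smooth domain of $\R^3$ or the whole space. A viscous, perfectly conducting, isentropic gas in $\Omega$ obeys
\begin{equation}\label{mhd}
\begin{cases}
H_t-\rot(u\times H)=0,\qquad \dv H=0,\\[4pt]
\rho_t+\dv(\rho u)=0,\\[4pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P+Lu=\rot H\times H.
\end{cases}
\end{equation}
The unknowns are the magnetic field $H$, the density $\rho\ge0$ and the velocity $u$. The magnetic permeability has been scaled to one. The pressure and the Lam\'e operator are
\[
P=A\rho^\gamma,\qquad Lu=-\mu\Delta u-(\lambda+\mu)\nabla\dv u,
\]
with constants $A>0$, $\gamma>1$, $\mu>0$ and $\lambda+\frac23\mu\ge0$. We prescribe
\begin{equation}\label{ibc}
\begin{gathered}
(H,\rho,u)|_{t=0}=(H_0,\rho_0,u_0),\qquad u|_{\partial\Omega}=0\quad\text{if $\Omega$ is bounded},\\
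(H,\rho,u)\to(0,\overline\rho,0)\ \text{ as }|x|\to\infty\quad\text{if }\Omega=\R^3,
\end{gathered}
\end{equation}
where $\overline\rho\ge0$ is a constant, and we put $\overline P=A\overline\rho^\gamma$.

We write $|f|_p=\|f\|_{L^p(\Omega)}$ and
\begin{gather*}
D^{k,p}=\{f\in L^1_{loc}:\nabla^kf\in L^p\},\qquad D^k=D^{k,2},\\
D^1_0=\{f\in L^6:\nabla f\in L^2,\ f|_{\partial\Omega}=0\}.
\end{gather*}
Matrices carry the Euclidean norm, $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix is taken row by row. The material derivative is $\dot f=f_t+u\cdot\nabla f$. The deformation tensor and its trace-free part are
\[
D(u)=\tfrac12\big(\nabla u+(\nabla u)^\top\big),\qquad D^\circ(u)=D(u)-\tfrac13(\dv u)I_3 .
\]

Fix $q\in(3,6]$. A solution of \eqref{mhd}--\eqref{ibc} is called \emph{strong} on $[0,\oT)$ if, for every $T<\oT$,
\begin{equation}\label{strong}
\begin{split}
&(H,\rho-\overline\rho,P-\overline P)\in C([0,T];H^1\cap W^{1,q}),\\
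&u\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,q}),\\
&u_t\in L^2(0,T;D^1_0),\qquad \sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{split}
\end{equation}
Local strong solutions with vacuum were constructed by Fan--Yu \cite{FY}, under the compatibility condition
\begin{equation}\label{comp}
Lu_0+\nabla P_0-\rot H_0\times H_0=\sqrt{\rho_0}\,g_1,\qquad g_1\in L^2 .
\end{equation}
Zhu \cite[Theorem 1.1]{Zhu} obtained local classical solutions when $(H_0,\rho_0-\overline\rho,P_0-\overline P)\in H^2\cap W^{2,q}$, $u_0\in D^1_0\cap D^2$ and \eqref{comp} holds. These solutions satisfy \eqref{strong}.

Singularities do form in viscous compressible flow. See \cite{MRRS,BCG} for implosions with $H=0$, and \cite{HXY} for the two-dimensional version of \eqref{mhd} with vacuum. One therefore asks which quantities must diverge at a singularity. Xu--Zhang \cite{XZ} showed that $\int|\nabla u|_\infty\dd t$ does. Zhu refined this to the following analogue of the criteria of Ponce \cite{Ponce} for the Euler equations and of Huang--Li--Xin \cite{HLX} for the compressible Navier--Stokes equations (see \cite{Zhu2} for non-isentropic flow).

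\begin{theorem}[{\cite[Theorem 1.3]{Zhu}}]\label{thZ}
Let $\Omega$ be bounded, and let $(H,\rho,u)$ be one of the classical or strong solutions described above. If its maximal time of existence $\oT$ is finite, then
\begin{equation}\label{critZ}
\int_0^{\oT}|D(u)|_\infty\dd t=\infty .
\end{equation}
\end{theorem}

For incompressible fluids much weaker norms suffice. The vorticity criterion of Beale--Kato--Majda \cite{BKM} holds in $BMO$ and in $\dot B^0_{\infty,\infty}$ \cite{KT,KOT}. Versions for incompressible MHD that involve the velocity alone were proved by Chen--Miao--Zhang \cite{CMZ} and Lei--Zhou \cite{LZ}, and both use magnetic diffusion. The criterion of Caflisch--Klapper--Steele \cite{CKS} for ideal MHD also involves the current. As far as we know, \eqref{critZ} has remained the best criterion for \eqref{mhd} that involves only the velocity and allows vacuum and all physical viscosities. We show that criteria of Beale--Kato--Majda type hold in this generality.

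We use two ways of measuring $u$. For $g\in L^2(\Omega)$, let $\widetilde g$ be its extension by zero to $\R^3$. With $\dot\Delta_k$ the homogeneous Littlewood--Paley blocks, put
\[
\|g\|_{\cB}=\|\widetilde g\|_{\dot B^0_{\infty,\infty}(\R^3)}=\sup_{k\in\mathbb Z}\|\dot\Delta_k\widetilde g\|_{L^\infty(\R^3)} .
\]
Thus $\|g\|_\cB\le C\|\widetilde g\|_{BMO(\R^3)}\le C|g|_\infty$. Next, let
\[
\delta(x)=\min\{1,\dist(x,\partial\Omega)\}\qquad(\delta\equiv1\text{ if }\Omega=\R^3).
\]
An \emph{Osgood sequence} is a nondecreasing sequence $\Psi(N)\ge1$, $N=1,2,\dots$, with $\sum_N1/\Psi(N)=\infty$. For such a sequence put
\[
[u]_\Psi=\sup_{x\in\Omega}\ \sup_{N\ge1}\ \frac{2^N}{\delta(x)\Psi(N)}\ \osc_{B(x,2^{-N}\delta(x))}u .
\]
In $\R^3$ the choice $\Psi(N)=N$ gives the log-Lipschitz seminorm. Weaker moduli, such as $r\log\frac1r\log\log\frac1r$, are also admitted.

\begin{theorem}[\textbf{Blow-up criterion}]\label{th1}
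Under the assumptions of Theorem \ref{thZ},
\begin{gather}
\int_0^{\oT}\|D^\circ(u)\|_\cB\dd t=\infty,\qquad
\int_0^{\oT}\big(\|\dv u\|_\cB+\|\rot u\|_\cB\big)\dd t=\infty,\label{crit1}\\
\int_0^{\oT}[u]_\Psi\dd t=\infty\quad\text{for every Osgood sequence }\Psi.\label{crit2}
\end{gather}
In particular,
\[
\int_0^{\oT}|D^\circ(u)|_\infty\dd t=\int_0^{\oT}\big(|\dv u|_\infty+|\rot u|_\infty\big)\dd t=\infty .
\]
\end{theorem}

This is a consequence of the following estimate, which also covers the Cauchy problem.

\begin{theorem}[\textbf{A priori bound}]\label{th2}
Let $\Omega$ be a bounded smooth domain or $\R^3$, let $\oT<\infty$, and let $(H,\rho,u)$ be a strong solution on $[0,\oT)$. Suppose that one of the integrals in \eqref{crit1} is finite, or that $\int_0^{\oT}[u]_\Psi\dd t<\infty$ for some Osgood sequence $\Psi$. Then $\int_0^{\oT}|\nabla u|_\infty\dd t<\infty$, and
\begin{equation}\label{bounds}
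\operatorname*{ess\,sup}_{0<t<\oT}\Big(\|(H,\rho-\overline\rho,P-\overline P)\|_{H^1\cap W^{1,q}}+\|\nabla u\|_{H^1}+|\sqrt\rho\,\dot u|_2\Big)<\infty .
\end{equation}
Moreover, every strong solution on $[0,\oT)$ satisfies, with $C$ independent of $T<\oT$,
\begin{equation}\label{quant}
\int_0^T|\nabla u|_\infty\dd t\le\exp\Big(C\int_0^T\|D^\circ(u)\|_\cB\dd t\Big).
\end{equation}
\end{theorem}

\begin{remark}
Since $\|D^\circ(u)\|_\cB\le C|D(u)|_\infty$, \eqref{crit1} implies \eqref{critZ}. The proof of \eqref{critZ} begins by reading off bounds for $\rho$ and $H$ from their transport equations. Our hypotheses do not permit this. For example, a compactly supported field that equals $x\log|x|$ near the origin and is smooth elsewhere has bounded $D^\circ(u)$, but its flow makes a constant density and a constant magnetic field unbounded immediately.

We are not aware of Theorem \ref{th1} in the literature even for $H=0$. Criteria that assume a bounded density are of a different kind, and we do not claim to contain them. Examples are \cite{SWZ,WZ}, for $H=0$ and restricted $\lambda/\mu$, and \cite{HL}, with magnetic diffusion and a Serrin condition.
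\end{remark}

\begin{remark}
The vorticity alone should not be expected to control blow-up, because the implosions of \cite{MRRS,BCG} are radial and hence irrotational. We also stress that, in a bounded domain, $\|\cdot\|_\cB$ is the norm of the extension by zero. We make no claim for the seminorm of $BMO(\Omega)$, which does not control averages near the boundary.
\end{remark}

Let us describe the proof. Put $V(t)=\int_0^t|\nabla u|_\infty\dd s$. The logarithmic argument of \cite{BKM} needs a H\"older norm of $\nabla u$ to be bounded by $e^{CV}$. For \eqref{mhd}, the usual estimate of $|\nabla H|_q+|\nabla P|_q$ has $|H|^2_\infty+|P|_\infty$ in its Gronwall factor. It therefore gives only a double exponential of $V$.

To remove one exponential, we estimate the small-scale part of $(H,\sqrt P)$ in $L^2$ near a point $y$ that moves with the fluid. The terms with large coefficients cancel, except for two fluxes. The flux of total pressure is controlled by taking the divergence of the momentum equation. The other flux has the form $H(y)\cdot\nabla_yF$, so it is an exact derivative when $y$ runs along a magnetic field line. Field lines move with the fluid, and we can integrate along one of them at all times. This yields a scale-invariant interior H\"older estimate, which is enough because $u$ vanishes on $\partial\Omega$.

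Several tools are borrowed. The estimates for $\dot u$ follow Hoff \cite{Hoff}, as used in \cite{SWZ}. The treatment of the pressure flux is a local form of the effective viscous flux identity. The use of a power of $\rho$ as a symmetrizing variable goes back to \cite{MUK}, and Lemma \ref{lemM} is a local variant of Marchaud's inequality. To our knowledge, the integration along field lines in Lemma \ref{lemH} is new.

Section 2 collects the elliptic and harmonic analysis estimates. Section 3 proves a priori estimates that are singly exponential in $V$. Section 4 proves Theorems \ref{th2} and \ref{th1}.

\section{Preliminary}

Throughout the paper
\[
\sigma=\tfrac14\big(1-\tfrac3q\big)\in\big(0,\tfrac18\big],\qquad
[g]_*=\sup_{B\subset\Omega}\Big(\frac1{|B|}\int_B|g-g_B|^2\dd x\Big)^{1/2},
\]
where $B$ runs over balls and $g_B$ is the mean of $g$ on $B$. We denote by $\Gamma(x)=-1/(4\pi|x|)$ the fundamental solution of $\Delta$. We start with two known results on the Lam\'e system.

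\begin{lemma}[\cite{Acq,SWZ}]\label{lemL}
Let $u\in D^1_0$ solve $Lu=\dv\Sigma+f$, with $\Sigma\in L^2\cap L^\infty$ and $f\in L^2\cap L^6$. Then
\[
|\nabla u|_6\le C(|\Sigma|_6+|f|_2),\qquad [\nabla u]_*\le C(|\Sigma|_2+|\Sigma|_\infty+|f|_3).
\]
If $u\in D^1_0$ and $Lu\in L^2\cap L^p$ with $2\le p\le6$, then $|\nabla^2u|_p\le C|Lu|_p$.
\end{lemma}

\begin{proof}
The last assertion is in \cite[Proposition 2.1]{SWZ}. For the others, write $u=u_1+u_2$ in $D^1_0$, with $Lu_1=\dv\Sigma$ and $Lu_2=f$. Propositions 2.1 and 2.2 of \cite{SWZ} give
\[
|\nabla u_1|_6\le C|\Sigma|_6,\qquad \|\nabla u_1\|_{BMO(\Omega)}\le C(|\Sigma|_2+|\Sigma|_\infty),
\]
as well as $|\nabla u_2|_6\le C|f|_2$ and $|\nabla^2u_2|_3\le C|f|_3$. Apply the John--Nirenberg inequality to $\nabla u_1$ and the Poincar\'e inequality to $\nabla u_2$.
\end{proof}

\begin{lemma}[{\cite[Chapter 5]{GM}}]\label{lemS}
In the setting of Lemma \ref{lemL}, if $B(x,R)\subset\Omega$, then
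\[
R^\sigma[\nabla u]_{C^\sigma(B(x,R/2))}\le C\Big([\nabla u]_*+R^\sigma[\Sigma]_{C^\sigma(B(x,R))}+R^{1/2}|f|_6\Big).
\]
\end{lemma}

This is the interior Schauder estimate for systems with constant coefficients. To reach this form, scale to $R=1$, subtract an affine function from $u$, and write $f$ as the divergence of $\nabla\Gamma*(f1_{B(x,1)})\in C^{1/2}$.

Fix a radial $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$ and $\int|x|^2\eta=0$. Put
\[
\eta_r=r^{-3}\eta(\cdot/r),\qquad S_rg=\eta_r*g,\qquad Q_rg=g-S_rg .
\]
The operator $Q_r$ annihilates polynomials of degree at most three. By Taylor's formula,
\begin{equation}\label{taylor}
\|Q_rg\|_{L^p(B(y,R))}\le Cr^l\|\nabla^lg\|_{L^p(B(y,R+r))},\qquad l=0,1,4,\quad 1\le p\le\infty .
\end{equation}
By the mean value property, $\Phi=\Gamma-\eta*\Gamma$ is supported in the unit ball. Hence, with $\Phi_r=r^{-1}\Phi(\cdot/r)$,
\begin{equation}\label{newton}
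Q_rg=\Phi_r*\Delta g,\qquad \operatorname{supp}\Phi_r\subset B(0,r),\qquad \|\nabla\Phi_r\|_{L^1}\le Cr .
\end{equation}

\begin{lemma}\label{lemB}
Let $u\in D^1_0\cap D^2$. The three quantities $\|\nabla u\|_\cB$, $\|D^\circ(u)\|_\cB$ and $\|\dv u\|_\cB+\|\rot u\|_\cB$ are equivalent. For $x\in\Omega$, an integer $N\ge1$ and $r=2^{-N}\delta(x)$,
\begin{align}
|S_r\nabla u(x)|&\le CN\|\nabla u\|_\cB+C2^{-N}|\nabla u|_2,\label{low1}\\
|S_r\nabla u(x)|&\le C\Psi(N)[u]_\Psi .\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Since $u$ vanishes on $\partial\Omega$, the matrix $g=\nabla\widetilde u$ is the extension of $\nabla u$ by zero. In $\R^3$ we have
\begin{gather*}
\Delta\dv\widetilde u=\tfrac32\dv\dv D^\circ(\widetilde u),\\
\Delta\widetilde u=2\dv D^\circ(\widetilde u)-\tfrac13\nabla\dv\widetilde u=\nabla\dv\widetilde u-\rot\rot\widetilde u .
\end{gather*}
So $g$ is recovered from $D^\circ(\widetilde u)$, and from $(\dv\widetilde u,\rot\widetilde u)$, by Fourier multipliers that are homogeneous of degree zero and smooth away from the origin. Such multipliers are bounded on $\dot B^0_{\infty,\infty}$, which gives the equivalence.

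Let $b=\|\nabla u\|_\cB$. If $\psi\in C_c^\infty$ has mean zero and $\psi_s=s^{-3}\psi(\cdot/s)$, then
\[
\|\psi_s*\dot\Delta_kg\|_{L^\infty}\le Cb\min\{2^ks,(2^ks)^{-1}\}.
\]
Summing over $k$ gives, for every $s>0$,
\begin{equation}\label{dyad}
\|S_sg-S_{2s}g\|_{L^\infty(\R^3)}+s\|\nabla S_sg\|_{L^\infty(\R^3)}\le Cb .
\end{equation}
If $\Omega=\R^3$, then $|S_{2^{-N}}g|\le CNb+|S_{2^N}g|\le CNb+C2^{-3N/2}|g|_2$.

If $\Omega$ is bounded, there is an integer $k_0=k_0(\Omega)$ with the following property. For each $x\in\Omega$ there is a point $x^*$ with $|x-x^*|\le2^{k_0}\delta(x)$ such that $B(x^*,s)\cap\Omega=\emptyset$, where $s=2^{-k_0}\delta(x)$. Then $S_sg(x^*)=0$, so $|S_sg(x)|\le Cb$ by \eqref{dyad}. At most $N+k_0$ further applications of \eqref{dyad} give \eqref{low1}.

Finally, \eqref{low2} follows from $S_r\partial_ju(x)=\int\partial_j\eta_r(x-x')\big(u(x')-u(x)\big)\dd x'$.
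\end{proof}

The last lemma compares different scales around one point. Let $K\ge4$, $r_0>0$ and $y\in\Omega$ satisfy $B(y,4Kr_0)\subset\Omega$. For $j\ge0$ put
\[
r_j=2^{-j}r_0,\qquad B_j=B(y,Kr_j),\qquad S_j=S_{r_j},\qquad Q_j=Q_{r_j}.
\]
For $u\in D^1_0$ and a bounded continuous function $W$, define
\begin{equation}\label{four}
\begin{aligned}
\alpha_j&=r_j^{-3/2}\|Q_jW\|_{L^2(B_j)},&\qquad \omega_j&=r_j^{-3/2}\|W-W(y)\|_{L^2(4B_j)},\\
\beta_j&=r_j^{-3/2}\|Q_j\nabla u\|_{L^2(B_j)},& \theta_j&=r_j^{-5/2}\|Q_ju\|_{L^2(2B_j)} .
\end{aligned}
\end{equation}
Until $K$ is fixed in Lemma \ref{lemH}, only constants written $C_K$ may depend on $K$. No constant depends on $y$ or $r_0$.

\begin{lemma}\label{lemM}
For all $j\ge0$,
\begin{align}
\theta_j&\le C\sum_{k=0}^j2^{-\frac32(j-k)}\beta_k+C_K2^{-\frac32j}[\nabla u]_*,\label{M1}\\
\omega_j&\le C_K\sum_{k=0}^\infty\min\{1,2^{k-j}\}\alpha_k+C_K2^{-j}|W|_\infty .\label{M2}
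\end{align}
Consequently, if $m_j>0$ and $2^{2\sigma}\le m_{j+1}/m_j\le2^{3/2}$, then for every $n\ge0$
\begin{align}
\sum_{j=0}^nm_j\theta_j^2&\le C_1\sum_{j=0}^nm_j\beta_j^2+C_Km_0[\nabla u]_*^2,\label{M3}\\
\sum_{j=0}^\infty m_j\omega_j^2&\le C_K\sum_{j=0}^\infty m_j\alpha_j^2+C_Km_0|W|_\infty^2,\label{M4}
\end{align}
where $C_1$ depends only on $\eta$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $R_k=S_k-S_{k-1}$. Since convolutions commute,
\[
R_k=S_kQ_{k-1}-S_{k-1}Q_k .
\]
As $K\ge4$, the $r_{k-1}$-neighborhood of $B_{k+1}$ lies in $B_k$. Therefore, for $0\le l\le3$,
\begin{equation}\label{band}
\begin{split}
&\|\nabla^lR_kg\|_{L^2(B_{k+1})}+r_k^{3/2}\|\nabla^lR_kg\|_{L^\infty(B_{k+1})}\\
&\qquad\le Cr_k^{-l}\big(\|Q_kg\|_{L^2(B_k)}+\|Q_{k-1}g\|_{L^2(B_{k-1})}\big).
\end{split}
\end{equation}

Subtracting a linear function from $u$ changes none of $\beta_j$, $\theta_j$ and $[\nabla u]_*$. So we may assume that
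\[
r_0^{-3/2}\|\nabla u\|_{L^2(4B_0)}\le C_K[\nabla u]_* .
\]
For $j\le2$, \eqref{M1} then follows from \eqref{taylor} with $l=1$, and \eqref{M2} is trivial.

Let $j\ge3$ and $i=j-3$, so that $4B_j=B_{i+1}$. Write $u=Q_iu+\sum_{k=1}^iR_ku+S_0u$. Use \eqref{taylor} with $l=1$ on the first term and with $l=4$ on the others. This gives
\[
\begin{split}
r_j^{-1}\|Q_ju\|_{L^2(2B_j)}\le{}&C\|Q_i\nabla u\|_{L^2(B_i)}+Cr_j^3\sum_{k=1}^i\|\nabla^3R_k\nabla u\|_{L^2(B_{k+1})}\\
&+C2^{-3j}\|\nabla u\|_{L^2(B_0)} .
\end{split}
\]
Multiplying by $r_j^{-3/2}$ and using \eqref{band} with $g=\nabla u$, we obtain \eqref{M1}.

Since $W$ is continuous,
\[
W-W(y)=Q_iW+\big(S_iW-S_iW(y)\big)-\sum_{k>i}R_kW(y).
\]
By \eqref{band}, $|R_kW(y)|\le C(\alpha_k+\alpha_{k-1})$ and
\[
\|\nabla S_iW\|_{L^\infty(4B_j)}\le C\sum_{k=0}^ir_k^{-1}\alpha_k+Cr_0^{-1}|W|_\infty .
\]
This proves \eqref{M2}.

Finally, $m_j^{1/2}\le2^{\frac34(j-k)}m_k^{1/2}$ for $k\le j$, and $m_j^{1/2}\le2^{-\sigma(k-j)}m_k^{1/2}$ for $k>j$. So \eqref{M3} and \eqref{M4} follow from Young's inequality for sequences.
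\end{proof}

\section{A priori estimates}

In this section $(H,\rho,u)$ is any strong solution on $[0,\oT)$, with $\oT<\infty$. None of the integrals in \eqref{crit1}--\eqref{crit2} is assumed finite. By \eqref{strong},
\[
V(t)=\int_0^t|\nabla u|_\infty\dd s
\]
is finite and continuous on $[0,\oT)$. Constants $C$ may depend on $\Omega$, $q$, $\oT$, the physical constants, and the norms \eqref{strong} on one fixed initial time interval. They never depend on $t<\oT$ or on $x$. The symbol
\[
\Lambda=\Lambda(t)\quad\text{stands for any function of the form }Ce^{CV(t)},
\]
and it may change from line to line. Sums, products and positive powers of such functions are bounded by functions of the same form. So is $\int_0^t(1+|\nabla u|_\infty)\Lambda\dd s$.

\subsection{Lower order estimate}\ \\

Let $X(t;\tau,a)$ be the position at time $t$ of the particle that is at $a$ at time $\tau$. Since $\nabla u\in L^2(0,T;C^{4\sigma}(\overline\Omega))$, the map $X(t;\tau,\cdot)$ is a $C^1$ diffeomorphism of $\Omega$. Extended by the identity outside $\Omega$, it has Lipschitz constant at most $e^{|V(t)-V(\tau)|}$. Its Jacobian is
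\[
J=\exp\int_\tau^t\dv u\big(s,X(s;\tau,a)\big)\dd s,\qquad |\log J|\le2|V(t)-V(\tau)| .
\]
The equations for $\rho$ and $H$ integrate to the classical formulas
\begin{equation}\label{frozen}
\rho(t,X)=J^{-1}\rho(\tau,a),\qquad H(t,X)=J^{-1}(\nabla_aX)H(\tau,a).
\end{equation}
In particular,
\begin{equation}\label{sup}
|\rho|_\infty+|P|_\infty+|H|_\infty\le\Lambda .
\end{equation}
We write the momentum equation as
\begin{equation}\label{lame}
Lu=\dv\Sigma+f,\qquad \Sigma=H\otimes H-\big(\tfrac12|H|^2+P-\overline P\big)I_3,\qquad f=-\rho\dot u .
\end{equation}

\begin{lemma}[\textbf{Lower order estimate of the velocity}]\label{lemE}
Let $G(t)=1+|\nabla\dot u(t)|_2$. For almost every $t<\oT$,
\begin{gather}
|(H,\rho-\overline\rho,P-\overline P)|_2+|\nabla u|_2+|\sqrt\rho\,\dot u|_2+\int_0^tG^2\dd s\le\Lambda,\label{E1}\\
|f|_6+[\nabla u]_*\le\Lambda G .\label{E2}
\end{gather}
\end{lemma}

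\begin{proof}
Let $\Xi=(H\otimes H,H,\rho-\overline\rho,P-\overline P)$ and
\[
\mathbb S=\mu\nabla u+(\lambda+\mu)(\dv u)I_3+\Sigma,
\]
so that $\rho\dot u=\dv\mathbb S$. From \eqref{mhd} and the chain rule,
\begin{equation}\label{xi}
|\Sigma|\le C|\Xi|,\qquad |\dot\Sigma|+|\dot\Xi|\le C(1+|\Xi|)|\nabla u|,\qquad (\nabla u)^{\textstyle\cdot}=\nabla\dot u-(\nabla u)^2 .
\end{equation}
By \eqref{strong}, $\dot u\in L^2(0,T;D^1_0)$ and $\sqrt\rho\,\dot u\in L^\infty(0,T;L^2)$ for every $T<\oT$.

\underline{Step 1}. Let $e=\frac\mu2|\nabla u|^2+\frac{\lambda+\mu}2(\dv u)^2+\Sigma:\nabla u$. Testing $\rho\dot u=\dv\mathbb S$ with $\dot u$ gives
\[
\frac{d}{dt}\int e\dd x+|\sqrt\rho\,\dot u|_2^2=\int\big(e\dv u-\mathbb S:(\nabla u)^2+\dot\Sigma:\nabla u\big)\dd x .
\]
By \eqref{xi}, both the right-hand side and $\frac{d}{dt}|\Xi|_2^2$ are at most
\[
C(1+|\nabla u|_\infty)\big(|\nabla u|_2^2+|\Xi|_2^2\big).
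\]
For a large constant $C'$, the quantity $\int e\dd x+C'|\Xi|_2^2$ is equivalent to $|\nabla u|_2^2+|\Xi|_2^2$. Gronwall's inequality yields $|\nabla u|_2+|\Xi|_2\le\Lambda$. Together with \eqref{sup}, this also gives $|\Sigma|_2+|\Sigma|_\infty\le\Lambda$.

\underline{Step 2}. Take $X=X(t;0,\cdot)$, $U=\dot u\circ X$ and $\mathbb P=J(\mathbb S\circ X)(\nabla_aX)^{-\top}$. For every $\varphi\in D^1_0$ with $\sqrt{\rho_0}\varphi\in L^2$, the momentum equation gives
\[
\int\rho_0U\cdot\varphi\dd a=-\int\mathbb P:\nabla_a\varphi\dd a .
\]
Furthermore,
\[
\mathbb P_t=J\Big(\big(\dot{\mathbb S}+\mathbb S\dv u-\mathbb S(\nabla u)^\top\big)\circ X\Big)(\nabla_aX)^{-\top}\in L^2(0,T;L^2).
\]
Mollify the identity in $t$, differentiate it, take for $\varphi$ the mollification of $U$, and pass to the limit. It follows that $|\sqrt\rho\,\dot u|_2^2$ has an absolutely continuous representative on $[0,T]$, and that
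\[
\frac12\frac{d}{dt}|\sqrt\rho\,\dot u|_2^2=-\int\big(\dot{\mathbb S}+\mathbb S\dv u-\mathbb S(\nabla u)^\top\big):\nabla\dot u\dd x .
\]
By \eqref{xi}, the matrix in parentheses differs from $\mu\nabla\dot u+(\lambda+\mu)(\dv\dot u)I_3$ by at most $C(1+|\Xi|+|\nabla u|)|\nabla u|$. Since $\lambda+\mu>0$, we get
\[
\frac{d}{dt}|\sqrt\rho\,\dot u|_2^2+\mu|\nabla\dot u|_2^2\le C|\nabla u|_4^4+\Lambda .
\]
Lemma \ref{lemL} gives $|\nabla u|_6\le\Lambda(1+|\sqrt\rho\,\dot u|_2)$. Hence, by Young's inequality,
\[
|\nabla u|_4^4\le|\nabla u|_\infty|\nabla u|_2^{3/2}|\nabla u|_6^{3/2}\le|\nabla u|_\infty\big(\Lambda+|\sqrt\rho\,\dot u|_2^2\big).
\]
Here $\Lambda$ does not multiply $|\sqrt\rho\,\dot u|_2^2$, so Gronwall's inequality gives \eqref{E1}. Finally $|f|_2\le\Lambda$ and $|f|_6\le\Lambda|\nabla\dot u|_2$, and \eqref{E2} follows from Lemma \ref{lemL}.
\end{proof}

\subsection{A local energy inequality}\ \\

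Put $c=2\sqrt{P/\gamma}$ and $W=(H,c)$. By \eqref{frozen}, $W$ is absolutely continuous along every particle path, and
\begin{equation}\label{W}
\dot W=\cN(W,\nabla u):=\Big(H\cdot\nabla u-H\dv u,\ -\frac\gamma2c\dv u\Big).
\end{equation}
The map $\cN$ is bilinear. Also $\Sigma=\mathbb M(W)+\overline PI_3$, where $\mathbb M$ is the quadratic map
\[
\mathbb M(W)=H\otimes H-\tfrac12\big(|H|^2+\tfrac\gamma2c^2\big)I_3 .
\]
Since $W^{1,q}\subset C^{4\sigma}$, the function $W(t)$ is bounded in $C^{2\sigma}(\overline\Omega)$ on each $[0,T]$ with $T<\oT$. We shall never differentiate $c$ in space, except in the sense of distributions.

We use the notation \eqref{four} for $u(t)$ and $W(t)$. Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$. Put $\phi_j(x)=\zeta^2\big(x/(Kr_j)\big)$ and
\begin{align*}
E_j(t,y)&=r_j^{-3}\int\phi_j(x-y)\,|Q_jW(t,x)|^2\dd x,\\
F_j(t,y)&=r_j^{-3}\int\phi_j(x-y)\,Q_ju(t,x)\cdot Q_jH(t,x)\dd x .
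\end{align*}
From \eqref{taylor} and the Cauchy--Schwarz inequality,
\begin{equation}\label{EF}
\alpha_j^2\le E_j,\qquad |F_j|\le r_j\theta_jE_j^{1/2},\qquad |F_j|\le C_Kr_j|\nabla u|_\infty|W|_\infty .
\end{equation}

\begin{lemma}[\textbf{Local energy inequality}]\label{lemLoc}
Let $y(t)$ be a particle path with $B(y(t),4Kr_0)\subset\Omega$ for $0\le t\le T$. Then, for every $j\ge0$ and almost every $t\in(0,T)$,
\begin{equation}\label{loc}
\begin{split}
\frac{d}{dt}E_j(t,y(t))+\mu\beta_j^2\le{}&2(H\cdot\nabla_yF_j)(t,y(t))+C_2\mu K^{-2}\theta_j^2\\
&+C|\nabla u|_\infty\omega_j^2+C_Kr_j|f|_6^2 .
\end{split}
\end{equation}
The constant $C_2$ depends only on $\zeta$, and no constant depends on the size of $W$.
\end{lemma}

\begin{proof}
We drop the index $j$. Write
\[
\phi=\phi_j(\cdot-y(t)),\qquad v=Qu,\qquad Z=QW .
\]
At the time under consideration, let $W^*=(H^*,c^*)=W(t,y(t))$ and $w=W-W^*$. Then $Z=Qw$, and
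\[
\|Z\|^2_{L^2(2B)}+\|\mathbb M(w)\|_{L^1(4B)}\le C\|w\|^2_{L^2(4B)}=Cr^3\omega^2 .
\]

\underline{Step 1}: the transport equations. By the transport theorem,
\[
(SW)^{\textstyle\cdot}(x)=S\dot W(x)+\int k(x,x')W(x')\dd x',
\]
where
\[
k(x,x')=\nabla\eta_r(x-x')\cdot\big(u(x)-u(x')\big)+\eta_r(x-x')\dv u(x').
\]
The kernel $k$ vanishes for $|x-x'|\ge r$ and is bounded by $Cr^{-3}|\nabla u|_\infty$. Its integral in $x'$ is zero, so $W$ may be replaced by $w$ in the last integral. With \eqref{W} we obtain
\[
\dot Z=\cN(W^*,\nabla v)+Q\,\cN(w,\nabla u)-\int k(\cdot,x')w(x')\dd x' .
\]
The last two terms have $L^2(2B)$ norm at most $C|\nabla u|_\infty\|w\|_{L^2(4B)}$. Moreover $\dot\phi=(u-u(y))\cdot\nabla\phi$ is bounded by $C|\nabla u|_\infty$. Therefore
\begin{equation}\label{step1}
\frac12\frac{d}{dt}\int\phi|Z|^2\dd x\le\int\phi\,Z\cdot\cN(W^*,\nabla v)\dd x+C|\nabla u|_\infty r^3\omega^2 .
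\end{equation}

\underline{Step 2}: the momentum equation. Let
\[
\Pi=H^*\cdot(H-H^*)+\tfrac\gamma2c^*(c-c^*)
\]
be the linearized total pressure. Then
\begin{gather}
Z\cdot\cN(W^*,\nabla v)=QH\cdot(H^*\cdot\nabla v)-Q\Pi\,\dv v,\label{sym}\\
\mathbb M(W)=\mathbb M(W^*)+(H-H^*)\otimes H^*+H^*\otimes(H-H^*)-\Pi I_3+\mathbb M(w).\notag
\end{gather}
Since $\dv H=0$, equation \eqref{lame} becomes
\begin{equation}\label{lin}
Lu=H^*\cdot\nabla H-\nabla\Pi+\dv\mathbb M(w)+f
\end{equation}
in the sense of distributions. Apply $Q$ to \eqref{lin}, test with $\phi v$, and use \eqref{sym}. This gives
\begin{equation}\label{step2}
\int\phi\,Z\cdot\cN(W^*,\nabla v)\dd x+\int\phi\big(\mu|\nabla v|^2+(\lambda+\mu)(\dv v)^2\big)\dd x=\sum_{i=1}^4\mathcal I_i,
\end{equation}
where, with $\psi=v\cdot\nabla\phi$,
\begin{align*}
\mathcal I_1&=-\int(H^*\cdot\nabla\phi)\,v\cdot QH\dd x,\\
\mathcal I_2&=\mu\int\big(\psi\dv v-v\cdot(\nabla\phi\cdot\nabla v)\big)\dd x,\\
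\mathcal I_3&=\int\big(Q\Pi-(2\mu+\lambda)\dv v\big)\psi\dd x,\\
\mathcal I_4&=\int\big(\phi v\cdot Qf-Q\mathbb M(w):\nabla(\phi v)\big)\dd x .
\end{align*}

\underline{Step 3}: the four terms. By the definition of $F$,
\[
\mathcal I_1=r^3(H\cdot\nabla_yF)(t,y(t)).
\]
Since $|\nabla\phi|\le C(Kr)^{-1}\phi^{1/2}$,
\[
|\mathcal I_2|\le\frac\mu2\int\phi|\nabla v|^2\dd x+C(\zeta)\,\mu K^{-2}r^3\theta^2 .
\]
For $\mathcal I_3$, take the divergence of \eqref{lin}. The term $H^*\cdot\nabla H$ drops out, and
\[
\Delta\big(\Pi-(2\mu+\lambda)\dv u\big)=\dv\dv\mathbb M(w)+\dv f .
\]
By \eqref{newton},
\[
Q\Pi-(2\mu+\lambda)\dv v=\sum_{i=1}^3\partial_i\Phi_r*\big(\dv\mathbb M(w)+f\big)_i .
\]
Moving the remaining derivative onto $\psi$, we find
\[
|\mathcal I_3|\le Cr|\nabla\psi|_\infty\|\mathbb M(w)\|_{L^1(4B)}+Cr|\psi|_2\|f\|_{L^2(4B)} .
\]
On $2B$ we have $|v|+r|\nabla v|\le Cr|\nabla u|_\infty$ by \eqref{taylor}. Hence
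\[
r|\nabla\psi|+|\nabla(\phi v)|\le C|\nabla u|_\infty,\qquad r|\psi|\le C|v| .
\]
Using also $\|f\|_{L^2(4B)}\le CKr|f|_6$, we conclude that
\[
\begin{split}
|\mathcal I_3|+|\mathcal I_4|&\le C|\nabla u|_\infty r^3\omega^2+C\|v\|_{L^2(2B)}\|f\|_{L^2(4B)}\\
&\le C|\nabla u|_\infty r^3\omega^2+\mu K^{-2}r^3\theta^2+C_Kr^4|f|_6^2 .
\end{split}
\]
Insert these bounds in \eqref{step1} and \eqref{step2}, and multiply by $2r^{-3}$. Since $\int\phi|\nabla v|^2\dd x\ge r^3\beta^2$, we obtain \eqref{loc}.
\end{proof}

\subsection{Improved regularity}\ \\

A direct estimate of the first term on the right of \eqref{loc} would put $|H|_\infty^2$ in the Gronwall factor. We integrate this term along a field line instead.

\begin{lemma}[\textbf{H\"older estimate of the magnetic field and the pressure}]\label{lemH}
For all $T<\oT$ and $x,x'\in\Omega$,
\begin{equation}\label{holder}
|W(T,x)-W(T,x')|\le\Lambda(T)\Big(\frac{|x-x'|}{\delta(x)}\Big)^\sigma .
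\end{equation}
\end{lemma}

\begin{proof}
Fix $K\ge5$ with $K^2\ge C_1(C_2+1)$, where $C_1$ and $C_2$ are the constants in \eqref{M3} and \eqref{loc}. From now on we write $C$ for $C_K$. Fix $T$ and $x$, and set
\[
\Theta=e^{2V(T)},\qquad M=1+\sup_{t\le T}|W(t)|_\infty,\qquad r_0=\frac{\delta(x)}{16K\Theta M} .
\]
By \eqref{sup}, the numbers $\Theta$, $M$ and $\delta(x)/r_0$ are bounded by $\Lambda(T)$.

\underline{Step 1}: a material field line. By Peano's theorem there is a $C^1$ curve $\xi:[-1,1]\to B(x,\delta(x)/2)$ with
\[
\xi'(s)=r_0\Theta H(T,\xi(s)),\qquad \xi(0)=x .
\]
It exists on all of $[-1,1]$ because its speed is at most $\delta(x)/(16K)$. It need not be unique, and it may be constant. For $0\le t\le T$ put
\[
y(t,s)=X(t;T,\xi(s)),\qquad \kappa(t,s)=\Theta\exp\int_T^t\dv u\big(\tau,y(\tau,s)\big)\dd\tau .
\]
By \eqref{frozen},
\begin{equation}\label{line}
\partial_sy=r_0\kappa\,H(t,y),\qquad 1\le\kappa\le\Theta^2,\qquad |\partial_t\kappa|\le2|\nabla u|_\infty\kappa .
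\end{equation}
The Lipschitz bound for the flow gives
\[
\dist(y(t,s),\partial\Omega)\ge\tfrac12e^{-V(T)}\delta(x)\ge8Kr_0 .
\]
So Lemmas \ref{lemM} and \ref{lemLoc} apply to every path $y(\cdot,s)$. In Steps 2 and 3, the quantities $E_j$, $F_j$ and \eqref{four} are evaluated at $(t,y(t,s))$.

\underline{Step 2}: the functional. Let
\[
m_j(s)=\frac{2^{2\sigma j}}{2^{-j}+|s|},\qquad \cE_j(t)=\int_{-1}^1\kappa\,m_jE_j\dd s,\qquad \cE=\sum_{j=0}^\infty\cE_j .
\]
The weights satisfy
\begin{equation}\label{weights}
2^{2\sigma}\le\frac{m_{j+1}}{m_j}\le2^{1+2\sigma}\le2^{3/2},\qquad |m_j'|\le2^jm_j,\qquad \int_{-1}^1m_j\dd s\le2(j+1)2^{2\sigma j}.
\end{equation}
Since $r_0\le1$, we have $E_j\le C2^{-4\sigma j}\|W(t)\|^2_{C^{2\sigma}}$. Hence $\cE$ is bounded on $[0,T]$, and $\cE(0)\le C\Theta^2$.

\underline{Step 3}: evolution of $\cE$. By \eqref{line},
\[
\kappa\,(H\cdot\nabla_yF_j)(t,y(t,s))=r_0^{-1}\frac{\partial}{\partial s}\big[F_j(t,y(t,s))\big].
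\]
Integrate by parts in $s$. Using \eqref{EF}, \eqref{weights} and $\kappa\ge1$, we get
\begin{equation}\label{flux}
\begin{split}
2\int_{-1}^1\kappa\,m_jH\cdot\nabla_yF_j\dd s
&\le C2^{(2\sigma-1)j}M|\nabla u|_\infty+2\int_{-1}^1m_j\theta_jE_j^{1/2}\dd s\\
&\le C2^{(2\sigma-1)j}M|\nabla u|_\infty+\frac{\mu}{K^2}\int_{-1}^1\kappa\,m_j\theta_j^2\dd s+C\cE_j .
\end{split}
\end{equation}
Now multiply \eqref{loc} by $\kappa m_j$, integrate in $s$, and sum over $j\le n$. By \eqref{line}--\eqref{flux} and $2\sigma<1$,
\[
\begin{split}
&\frac{d}{dt}\sum_{j\le n}\cE_j+\mu\int_{-1}^1\kappa\sum_{j\le n}m_j\Big(\beta_j^2-\frac{C_2+1}{K^2}\theta_j^2\Big)\dd s\\
&\quad\le C(1+|\nabla u|_\infty)(\cE+M)+C|\nabla u|_\infty\int_{-1}^1\kappa\sum_{j\le n}m_j\omega_j^2\dd s+C\Theta^2|f|_6^2 .
\end{split}
\]
We apply Lemma \ref{lemM} for each $s$. By \eqref{M3} and the choice of $K$, the integral on the left is at least $-C\Theta^2[\nabla u]_*^2$. By \eqref{M4} and \eqref{EF}, the integral on the right is at most $C(\cE+\Theta^2M^2)$. Integrating in time and letting $n\to\infty$, we obtain for $t\le T$
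\[
\cE(t)\le C\Theta^2+C\int_0^t(1+|\nabla u|_\infty)(\cE+\Theta^2M^2)\dd\tau+C\Theta^2\int_0^t\big(|f|_6^2+[\nabla u]_*^2\big)\dd\tau .
\]
The coefficient of $\cE$ contains neither $\Theta$ nor $M$. Lemma \ref{lemE} and Gronwall's inequality therefore give
\begin{equation}\label{Ebound}
\cE(T)\le\Lambda(T).
\end{equation}

\underline{Step 4}: the pointwise bound. All functions are now taken at time $T$. If $|s|\le2^{-j}/(\Theta M)$, then $|\xi(s)-x|\le r_j$ and $m_j(s)\ge2^{2\sigma j+j-1}$. Keeping only these $s$ in $\cE_j(T)$, we deduce from \eqref{Ebound} that
\[
r_j^{-3}\|Q_jW\|^2_{L^2(B(x,(K-1)r_j))}\le\Theta M2^{-2\sigma j}\cE(T)\le\Lambda2^{-2\sigma j}.
\]
Apply \eqref{M2} with center $x$ and with $K-1\ge4$ in place of $K$. The result is
\[
r_j^{-3/2}\|W-W(x)\|_{L^2(B(x,r_j))}\le\Lambda2^{-\sigma j},\qquad j\ge0 .
\]
Since $\delta(x)/r_0\le\Lambda$ and $|W|_\infty\le\Lambda$, it follows that
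\begin{equation}\label{camp}
r^{-3/2}\|W-W(x)\|_{L^2(B(x,r))}\le\Lambda\big(r/\delta(x)\big)^\sigma,\qquad 0<r\le\delta(x).
\end{equation}
This holds for every $x\in\Omega$, with the same $\Lambda$.

Let $r=|x-x'|$. If $r>\delta(x)/4$, then \eqref{holder} follows from \eqref{sup}. Otherwise $\delta(x')\ge\frac34\delta(x)\ge2r$ and $B(x,r)\subset B(x',2r)$. Average the inequality
\[
|W(x)-W(x')|\le|W-W(x)|+|W-W(x')|
\]
over $B(x,r)$, and use \eqref{camp} at $x$ and at $x'$. This gives \eqref{holder}.
\end{proof}

\begin{lemma}[\textbf{Higher order estimate of the velocity}]\label{lemU}
For almost every $t<\oT$, all $x\in\Omega$, all integers $N\ge2$ and $r=2^{-N}\delta(x)$,
\[
|\nabla u(t,x)-S_r\nabla u(t,x)|\le2^{-\sigma N}\Lambda(t)G(t).
\]
\end{lemma}

\begin{proof}
Let $R=\delta(x)/2$. On $B(x,R)$ we have $\delta\ge R$. Since $\Sigma=\mathbb M(W)+\overline PI_3$, Lemma \ref{lemH} and \eqref{sup} give $R^\sigma[\Sigma]_{C^\sigma(B(x,R))}\le\Lambda$. By \eqref{lame}, \eqref{E2} and Lemma \ref{lemS},
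\[
R^\sigma[\nabla u]_{C^\sigma(B(x,R/2))}\le\Lambda G .
\]
The claim follows because $r\le R/2$ and $\int\eta=1$.
\end{proof}

\section{Blow-up criterion for classical and strong solutions}

\subsection{Proof of Theorem \ref{th2}}\ \\

We treat two choices of a pair $(b,\Psi)$ together. Either $b(t)=\|\nabla u(t)\|_\cB$ and $\Psi(N)=N$, or $b(t)=[u(t)]_\Psi$ for a given Osgood sequence $\Psi$. By the equivalence in Lemma \ref{lemB}, the hypothesis of the theorem says that $b\in L^1(0,\oT)$ for one of these choices.

\underline{Step 1}: the bound for $V$. By Lemmas \ref{lemB}, \ref{lemE} and \ref{lemU}, for almost every $t$ and every integer $N\ge2$,
\begin{equation}\label{key}
|\nabla u(t)|_\infty\le C_3\Psi(N)b(t)+2^{-\sigma N}\Lambda(t)G(t).
\end{equation}
By \eqref{E1} there is a constant $C_4$ such that, for the function $\Lambda$ in \eqref{key},
\[
\int_0^T\Lambda G\dd t\le C_4e^{C_4V(T)},\qquad T<\oT .
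\]
Fix an integer $n_0\ge2$ so large that
\[
2^{-\sigma n_0k}C_4e^{C_4k}\le\tfrac12\qquad\text{for all }k\ge1 .
\]
Let $T<\oT$. For each integer $0\le k\le V(T)$, let $t_k$ be the first time at which $V=k$. For $k\ge1$, integrate \eqref{key} over $(t_{k-1},t_k)$ with $N=n_0k$. This gives
\[
1\le C_3\Psi(n_0k)\int_{t_{k-1}}^{t_k}b\dd t+\frac12 .
\]
Summing over $k$, we arrive at
\begin{equation}\label{osgood}
\sum_{1\le k\le V(T)}\frac1{\Psi(n_0k)}\le2C_3\int_0^Tb\dd t .
\end{equation}
When $\Psi(N)=N$, the left-hand side is at least $n_0^{-1}\log V(T)$. With Lemma \ref{lemB}, this proves \eqref{quant}.

In general, since $\Psi$ is nondecreasing,
\[
\sum_{k\ge1}\frac1{\Psi(n_0k)}\ge\frac1{n_0}\sum_{N\ge n_0}\frac1{\Psi(N)}=\infty .
\]
So if $b\in L^1(0,\oT)$, then \eqref{osgood} forces $V$ to be bounded on $[0,\oT)$. That is, $\int_0^{\oT}|\nabla u|_\infty\dd t<\infty$.

\underline{Step 2}: the remaining norms. Now $\Lambda\le C$ in \eqref{sup} and in Lemma \ref{lemE}. Let $p\in\{2,q\}$ and $Y_p=|\nabla(H,\rho,P)|_p$. The standard $W^{1,p}$ estimate for the transport equations of $H$, $\rho$ and $P$ gives
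\[
\frac{d}{dt}Y_p\le C|\nabla u|_\infty Y_p+C|\nabla^2u|_p .
\]
By \eqref{lame} and Lemma \ref{lemL},
\[
|\nabla^2u|_p\le C(|f|_p+Y_p).
\]
Here $|f|_2\le C$, and $|f|_q\le CG$ with $G\in L^2(0,\oT)$. Gronwall's inequality bounds $Y_2$ and $Y_q$ on $[0,\oT)$, and then $|\nabla^2u|_2$ is bounded as well. Together with \eqref{sup} and \eqref{E1}, this is \eqref{bounds}. \qed

\subsection{Proof of Theorem \ref{th1}}\ \\

The solution is strong on $[0,\oT)$. If one of the integrals in \eqref{crit1}--\eqref{crit2} were finite, Theorem \ref{th2} would give
\[
\int_0^{\oT}|D(u)|_\infty\dd t\le\int_0^{\oT}|\nabla u|_\infty\dd t<\infty .
\]
This contradicts Theorem \ref{thZ}. The last assertion of Theorem \ref{th1} follows from $\|g\|_\cB\le C|g|_\infty$. \qed

\end{document}
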